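\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{porism}[theorem]{Porism}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The exact cost of on-line simulation by several queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In 1993 H\"uhne showed that $k$ queues can simulate $t$ steps of a
  machine with stacks, queues and tapes in time $O(t^{1+1/k})$, and
  that on-line this is optimal up to a polylogarithmic factor. We
  close the gap. For every $k\geq 2$ the cost of on-line simulation is
  $\Theta(t^{1+1/k}/(\log t)^{1/k})$. In particular, the upper bound
  $t^{1+1/k}$ is not optimal, either on-line or off-line. The saving
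  comes from storing a word of logarithmic length in the amount by
  which a queue has been rotated. The lower bound holds already for a
  single stack. It extends to randomised machines, and it remains
  superlinear when the answers may be delayed by $o(t)$ commands.
\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}

A basic problem about machine models is to determine how much time is
lost when one kind of storage is replaced by another. Two stacks can
do the work of a queue, or of a tape, in linear time. In \cite{HeSt66}
Hennie and Stearns showed that two tapes can simulate $t$ steps of a
machine with any number of tapes in time $O(t\log t)$. Queues are
weaker, since a symbol that has been written cannot be read until
everything ahead of it has been removed. Li, Longpr\'e and Vit\'anyi
\cite{LiLoVi92} proved that a deterministic machine with one queue
needs time $\Omega(t^2)$ to simulate two queues, which is optimal.
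Petersen and Robson \cite{PeRo06} found several faster simulations;
for instance, a queue together with a stack can simulate any number of
tapes in time $O(t\log t)$. The simulation of a stack by queues was
studied by Rosenberg \cite{Ro93}.

In \cite{Hu93} H\"uhne considered machines whose storage consists of a
fixed number $k$ of queues. He proved that they can simulate machines
with any number of stacks, queues and tapes in time $O(t^{1+1/k})$. He
also proved that an on-line simulation of $k+1$ queues, or of two
tapes, requires time $\Omega(t^{1+1/k}/\operatorname{polylog} t)$.
This determines the exponent, and leaves the order of magnitude open.
The case $k=1$ suggests that the answer should be $t^{1+1/k}$.

We show that this is false for every $k\geq2$, and we determine the
correct order. Our results, for $k\geq2$ queues, are collected in the
following table.
$$
\begin{array}{l|l|l}
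  \text{Storage simulated} & \text{Mode} & \text{Time}\\ \hline
  \text{one stack} & \text{on-line} &
    \Theta\big(t\,(t/\log t)^{1/k}\big)\rule{0pt}{2.8ex}\\[.3ex]
  k+1 \text{ queues} & \text{on-line} &
    \Theta\big(t\,(t/\log t)^{1/k}\big)\\[.3ex]
  \text{any stacks, queues and tapes} & \text{on-line or off-line} &
    O\big(t\,(t/\log t)^{1/k}\big)\\[.3ex]
  \text{one stack, or } k+1 \text{ queues} & \text{delay } D &
    \Omega\big(t\,(t/(D+\log t))^{1/k}\big)
\end{array}
$$
The lower bounds say nothing about off-line simulation, where the
whole input may be read before anything is printed. We do not prove a
superlinear lower bound in that setting.

Like H\"uhne, we keep the data in a hierarchy of queues of increasing
lengths; buffering of this kind goes back to \cite{HeSt66}. The new
point is that two long queues, while holding all their data, can also
act as two counters. Coding a word as the value of a counter, as
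Minsky \cite{Mi61} did, we obtain a $(k+1)$st queue of logarithmic
length. It is very slow, but fast enough to serve as the first level
of the hierarchy. The lower bound is a counting argument in the
tradition of \cite{PaSeSi81} and \cite{Hu93}, applied to nested
intervals of time as in the information transfer method of
P\u{a}tra\c{s}cu and Demaine \cite{PaDe06}. It shows that, over a
short interval, a long queue can store nothing new except the amount
by which it has moved.

\section{Preliminaries}\label{prel}

Logarithms are to the base $2$. Implied constants may depend on $k$
and on the machines involved, but never on $t$ or $D$.

\subsection*{Machines}

A \emph{machine} has a deterministic finite control, a one-way input,
a one-way output, and finitely many \emph{stores} over a finite
alphabet. A store is a stack, a queue, or a one-dimensional tape with
one head. In each step the control sees the top symbol of each stack,
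the front symbol of each queue and the scanned symbol of each tape,
and it sees which stacks and queues are empty. It may then remove and
add at most one symbol in each stack and queue, rewrite and move on
each tape, and print a symbol. Some states are \emph{reading states}.
A step from such a state consumes the next input symbol, and the other
steps do not depend on the input. A \emph{$k$-queue machine} has $k$
queues and no other stores.

We say that $M'$ \emph{simulates $M$ on-line in time $f$} if, on every
input, $M'$ reads, prints and halts in the same order as $M$, and
whatever $M$ does of this within $t$ steps, $M'$ does within $f(t)$
steps. An \emph{off-line} simulation need only produce the same final
result.

\subsection*{Commands}

Let $S$ be a finite collection of stacks and queues of bits, all
initially empty. A \emph{command} either adds a given bit to a given
store, or removes a bit from a given store, or is \emph{idle}. Its
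\emph{answer} is the bit removed, if there is one, and $\#$ otherwise.

A machine \emph{serves $t$ commands for $S$ in time $T$ with delay
$D$} if, for every input of $t$ commands, the following hold.
\begin{itemize}
\item[(a)] Within $T$ steps it has read all the commands and is in a
  reading state again.
\item[(b)] It prints the correct answers, in order, and never answers
  a command before reading it.
\item[(c)] Whenever it is in a reading state, at most $D$ of the
  commands read so far are unanswered.
\end{itemize}
A machine that has the stores $S$ can do this in time $O(t)$ with
delay $0$. Hence a lower bound for serving commands with delay $0$ is
a lower bound for on-line simulation.

\subsection*{Rings}

A \emph{ring} of length $L$ is a cyclic array of $L$ cells, one of
which is marked as the \emph{origin}. Its head covers two adjacent
cells, may rewrite them, and moves forwards only. The \emph{position}
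of the head is the first of these two cells. A queue implements a
ring: the control holds the two covered cells, and the queue holds the
other $L-2$. A \emph{revolution} consists of $L$ moves. As usual, the
cells may be divided into a fixed number of \emph{tracks}.

In $O(1)$ revolutions a marker can be shifted one cell in either
direction. A ring can therefore carry out a one-tape computation on a
spare track, at the cost of $O(1)$ revolutions per step. In $O(L)$
steps it is also possible to replace every cell by a fixed number of
cells.

\section{A queue hidden in two rings}

Fix an integer $r\geq2$, let $m\geq1$, and put $N=r^m$. Consider two
rings whose lengths are divisible by $N$. On each of them, the cells
whose distance from the origin is divisible by $N$ carry a \emph{major
mark}, and those whose distance is divisible by $N/r$ carry a
\emph{minor mark}. The \emph{offset} of a head is the number of moves,
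between $0$ and $N-1$, that would bring it to a major mark. Each move
decreases the offset by one modulo $N$.

\begin{definition}
  The two rings \emph{hide} the word $x_0x_1\cdots x_{m-1}$ over
  $\{0,\ldots,r-1\}$ if the offset of the second head is
  $\sum_i x_ir^i$.
\end{definition}

Neither the contents of the rings nor the position of the first head
matter in this definition.

\begin{lemma}\label{hidden}
  There is a procedure, with a finite control independent of $m$, that
  does the following when the rings hide $x_0x_1\cdots x_{m-1}$. It
  finds $x_0$ and then, for a letter $y$ chosen by the control, makes
  the rings hide $x_1\cdots x_{m-1}y$. It changes no cell, takes
  $O(N)$ steps, and moves the first head fewer than $2N$ cells.
\end{lemma}

\begin{proof}
  Let $v=\sum_i x_ir^i$ and $v'=\lfloor v/r\rfloor+yN/r$. We have to
  change the offset of the second head from $v$ to $v'$.
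  \begin{itemize}
  \item[(a)] Move the first head until it is at a major mark.
  \item[(b)] Move the second head until it is at a major mark, moving
    the first head once after every $r$th move. Counting modulo $r$,
    the control learns $x_0$.
  \item[(c)] Move both heads together until the second has arrived at
    a minor mark $y$ times. Then move the second head alone until it
    is at a major mark.
  \item[(d)] Move both heads together until the first is at a major
    mark.
  \end{itemize}
  In (b) and (c) the first head makes $v'$ moves, and $0\leq v'<N$.
  The number of moves in (d) is therefore congruent to $-v'$ modulo
  $N$. The second head starts (d) with offset $0$, so it ends with
  offset $v'$. The first head makes fewer than $N$ moves in (a), and
  at most $N$ afterwards.
\end{proof}

\begin{example}
  Let $r=2$ and $m=3$, and let the hidden word be $101$, so that
  $v=5$. In (b) the second head makes five moves and the first makes
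  two, and we learn that $x_0=1$. Take $y=1$. In (c) both heads make
  four moves, and then the second makes four more. The first head has
  now made six moves since (a), so in (d) both make two. The offset of
  the second head is $6$, and the hidden word is $011$.
\end{example}

Thus two rings provide a further queue of length $m$, and hence a
further ring of length $m+2$, on which a move costs $O(N)$ steps. We
call it the \emph{hidden ring}. Between its moves the first ring may
be used freely. The second may be used as well, provided that we mark
the position of its head beforehand and return to the mark afterwards.

\section{The upper bound}

Fix $k\geq2$. We first show how to maintain a fixed number of stacks
of bits, assuming that an empty stack is never popped. The constant
$r$ is the size of the alphabet of the hidden ring, and it depends
only on the number of stacks.

For $m\geq2$ let $Z$ be the least power of $r$ with $Z\geq 2m$, and
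put
$$
N=r^m,\qquad A=N^2,\qquad L_j=ZA^j\quad(1\leq j\leq k).
$$
Thus $L_j=\Theta(mA^j)$. The $k$ queues are in \emph{format $m$} if
the $j$th queue implements a ring of length $L_j$, called ring $j$,
and the rings are marked as follows. Rings $1$ and $2$ carry major and
minor marks, and we call their hidden ring ring $0$. Ring $1$ is
divided into $Z$ \emph{segments} of length $A$. For $j\geq2$, ring $j$
is divided into $A$ \emph{slots} of length $L_{j-1}$.

\begin{definition}
  A \emph{page of level $0$} is a list of at most $m$ \emph{items},
  each of which is a bit. For $1\leq j\leq k$, a \emph{page of level
  $j$} is a list of at most $A$ items, each of which is a full page of
  level $j-1$. Here a page is \emph{full} if it has the greatest
  permitted number of items.
\end{definition}

A page of level $j$ occupies one track of ring $j$, with the unused
cells blank.
\begin{itemize}
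\item[(i)] At level $0$ the bits are in consecutive cells, starting at
  the origin. The $m$th cell is marked.
\item[(ii)] At level $1$ the $i$th bit of the $p$th item is in the
  $p$th cell of segment $2i$. The odd segments are blank.
\item[(iii)] At level $j\geq2$ the $p$th slot holds a copy of the
  track of the $p$th item. The number of items is kept in unary on a
  separate track of ring $j-1$.
\end{itemize}
To \emph{transfer} an item is to append it to a page of level $j$ that
is not full, or to remove it from the end of a non-empty page of level
$j$. The item comes from, or goes to, a track of ring $j-1$ if
$j\geq1$, and the control if $j=0$.

\begin{lemma}\label{transfer}
  A transfer takes $O(A)$ steps at level $0$, and $O(mA^j)$ steps at
  level $j\geq1$. Within the same bounds we can test whether a page is
  empty or full.
\end{lemma}

\begin{proof}
  At level $0$ we need $O(1)$ revolutions of ring $0$. By
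  Lemma~\ref{hidden} they take $O(mN)=O(A)$ steps.

  At level $1$ we bring first ring $0$ and then ring $1$ to the
  origin. We then make one revolution of ring $1$. On entering segment
  $2i-1$, where $2\leq i\leq m$, we move ring $0$ on to its $i$th
  cell. This carries the head of ring $1$ forwards by fewer than
  $2N\leq A$ cells, so it stays in the same segment. In segment $2i$,
  where $1\leq i\leq m$, we transfer the $i$th bit, either to the
  first blank cell or from the last non-blank cell. The latter can be
  recognised since the head covers two cells. The total is $O(L_1)$
  steps.

  At level $j\geq2$ we mark the position of the head of ring $2$, and
  bring rings $j-1$ and $j$ to their origins. We find the required
  slot by passing one slot of ring $j$ for each digit of the unary
  count, omitting one digit in the case of a removal. We return ring
  $j-1$ to its origin and transfer the item by moving the two heads
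  together. Finally we update the count and return the head of ring
  $2$ to its mark. This takes $O(L_j)$ steps and leaves ring $0$
  unchanged.

  The tests need $O(1)$ revolutions of the same rings.
\end{proof}

We represent a stack by two pages at each level, a \emph{lower} and an
\emph{upper} one. The upper page is empty unless the lower page is
full. The control remembers which track holds which. Read from the
bottom, the stack consists of the bits in the lower and upper pages of
level $k$, then those of level $k-1$, and so on.

\begin{lemma}\label{fixed}
  In format $m$, starting from empty stacks, $n$ pushes and pops can
  be performed in $O(nA)$ steps, provided that no stack reaches
  $2mA^k$ bits.
\end{lemma}

\begin{proof}
  A push or a pop is a request to level $0$. Suppose that level $j$ is
  requested to push an item. If both its pages are full, it first
  requests level $j+1$ to push the lower page, and interchanges the
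  names of the two tracks. It then appends the item to the first page
  that is not full. Suppose instead that level $j$ is requested to pop
  an item. If both its pages are empty, it first requests level $j+1$
  to pop an item, which becomes the lower page. It then removes its
  last item. By our assumptions level $k$ never passes on a request.

  Fix a stack, and let $C$ be the number of items in a full page of
  level $j$. After handling a request that it has passed on, level $j$
  holds $C+1$ or $C-1$ items. It passes on a request only when it
  holds $2C$ items or none. So the requests that it passes on are at
  least $C$ apart, and the first of them is a push that is preceded by
  at least $2C$ requests. It follows that level $j\geq1$ receives at
  most $n/(mA^{j-1})$ requests in all. By Lemma~\ref{transfer}, each
  of the $k+1$ levels accounts for $O(nA)$ steps.
\end{proof}

If $t$ were known in advance, we would choose $m$ so that $mA^k$ is of
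order $t$. It remains to let the format grow with the stacks.

\begin{proposition}\label{stacks}
  Let $k\geq2$ and $h\geq1$. A $k$-queue machine can maintain $h$
  stacks of bits, completing each operation before it is given the
  next, so that the first $t$ operations take
  $O\big(t\,(t/\log t)^{1/k}\big)$ steps.
\end{proposition}

\begin{proof}
  Choose $r$ so that ring $0$ has enough tracks for $2h+1$ stacks and
  their marks. Write $A_m=r^{2m}$. We start in format $2$, which is
  set up in constant time. As soon as an operation leaves a full page
  at level $k$, we change from format $m$ to format $m+1$. At that
  moment some stack has at least $mA_m^k$ bits, and every stack has at
  most
  $$
  mA_m^k+2m(1+A_m+\cdots+A_m^{k-1})\leq 3mA_m^k
  $$
  bits. The change is made as follows.
  \begin{itemize}
  \item[(a)] Copy ring $0$ to a spare track of ring $1$, using $O(1)$
    revolutions of ring $1$ for each cell.
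  \item[(b)] All lengths and periods in the new format are of the form
    $r^e$ with $e=O(m)$. Compute these exponents in unary on ring $1$,
    where we also keep $m$.
  \item[(c)] Ring $j$ has to grow by the factor $r^{2j}$ or
    $r^{2j+1}$. Replace each cell by that many cells. The first keeps
    the old contents and marks, and the others are flagged as padding.
  \item[(d)] Write the new marks on fresh tracks. To obtain the period
    $r^e$, mark every cell and make $e$ revolutions, in each of which
    only every $r$th mark is kept.
  \item[(e)] Using the new marks, load ring $0$ with its old contents
    and one more blank cell.
  \item[(f)] Create $h+1$ empty stacks in the new format. Empty each
    old stack into the last of these, and that one into the
    corresponding new stack. Then erase the old tracks and the padding
    flags.
  \end{itemize}

  During (f) the old stacks are operated by their old procedures,
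  which skip the padding. This costs a constant factor. The procedures
  remain correct, since a move of the new ring $0$ carries the head of
  ring $1$ fewer than $2r^{m+1}\leq A_m$ cells, and so not out of an
  old segment that it has just entered. No new page of level $k$
  becomes full, because $3mA_m^k<(m+1)A_{m+1}^k$. Also, the old stacks
  are only popped, so the count of requests in the proof of
  Lemma~\ref{fixed} continues to apply to them.

  Steps (a)--(e) take $m^{O(1)}$ revolutions, and hence
  $O(mA_m^{k+1})$ steps. Step (f) adds $O(mA_m^k)$ operations to those
  performed in formats $m$ and $m+1$. By Lemma~\ref{fixed}, these add
  $O(mA_m^{k+1})$ to our bound on the total time.

  If no change of format is caused by the first $t$ operations, they
  take $O(t)$ steps. Otherwise let the last such change be from $m$ to
  $m+1$. Then $mA_m^k\leq t$, and the total time is
  $$
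  O\Big(tA_{m+1}+\sum_{i\leq m} iA_i^{k+1}\Big)=O(tA_m).
  $$
  Either $A_m\leq t^{1/(2k)}$, or $m=\Omega(\log t)$ and
  $A_m\leq(t/m)^{1/k}$. In both cases $A_m=O\big((t/\log t)^{1/k}\big)$.
\end{proof}

\begin{theorem}\label{upper}
  Let $k\geq2$. Every machine with stacks, queues and tapes is
  simulated on-line by a $k$-queue machine in time
  $O\big(t^{1+1/k}/(\log t)^{1/k}\big)$.
\end{theorem}

\begin{proof}
  Replace each tape by two stacks, holding the parts on either side of
  the head. Replace each queue by two stacks: symbols are added to the
  first and removed from the second, and the first is emptied into the
  second whenever the second is empty. Each symbol is moved in this
  way at most once. Put a marker at the bottom of every stack, and
  code the symbols by binary words of a fixed length. The first $t$
  steps of the machine now amount to $O(t)$ operations on a fixed
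  number of stacks of bits, and no empty stack is popped. Apply
  Proposition~\ref{stacks}.
\end{proof}

\begin{corollary}
  Let $k\geq2$. A language decided by a multitape Turing machine in
  time $t(n)\geq n$ is decided by a $k$-queue machine in time
  $$O\big(t(n)^{1+1/k}/(\log t(n))^{1/k}\big).$$
\end{corollary}

\begin{proof}
  Let the Turing machine first copy its input to a work tape, and
  apply Theorem~\ref{upper}.
\end{proof}

By the quadratic lower bound of \cite{LiLoVi92}, both statements fail
for $k=1$.

\section{The lower bound}

\begin{theorem}\label{lower}
  Let $k\geq1$, and let $S$ consist of one stack or of $k+1$ queues.
  For every $k$-queue machine $M$ there is a constant $c>0$ with the
  following property. If $M$ serves $t\geq2$ commands for $S$ in time
  $T$ with delay $D$, then
  $$
  T\geq c\,t\left(\frac{t}{D+\log t}\right)^{1/k}.
  $$
\end{theorem}

\begin{proof}
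  Let $M$ have $q$ states and an alphabet of size $\gamma\geq2$. Put
  $$
  \varepsilon=\frac1{4k\log\gamma},\qquad
  b_0=D+\lceil C\log t\rceil,\qquad
  K=\left\lfloor\left(\frac{t}{3(k+1)b_0}\right)^{1/k}\right\rfloor,
  $$
  where $C$ is a large constant depending only on $k$ and $q$. We have
  $T\geq t$, which proves the theorem if $K=0$. We may therefore
  assume that $K\geq1$. We may also assume that $T\leq t^2$. Put
  $b_j=b_0K^j$ for $0\leq j\leq k$.

  An \emph{episode of level $j$} is the following sequence of
  commands.
  \begin{itemize}
  \item[(a)] Add $b_j$ independent, uniformly random bits.
  \item[(b)] If $j\geq1$, perform $K$ independent episodes of level
    $j-1$.
  \item[(c)] Remove $b_j$ bits.
  \item[(d)] Give $D$ idle commands.
  \end{itemize}
  If $S$ is a stack, all levels use it. If $S$ consists of $k+1$
  queues, each level uses its own. In either case the answers to (c)
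  are the bits added in (a), in the reverse or the same order. Since
  $D\leq b_0$, induction shows that an episode of level $j$ has at
  most $3(j+1)b_j$ commands. We give $M$ one episode of level $k$,
  followed by idle commands to make $t$ in all.

  An episode \emph{begins} when $M$ is about to read its first
  command. It \emph{ends} when $M$ has read its last command and is in
  a reading state again. By then all the commands in (c) have been
  answered. Choose one of the $K^k$ episodes of level $0$ uniformly at
  random, independently of the bits. Call it $E_0$, and let $E_j$ be
  the episode of level $j$ that contains it. The \emph{checkpoint} is
  the moment at which $M$ is about to read the first command in part
  (c) of $E_0$. We shall find a run in which, at the checkpoint, every
  level needs a queue of its own unless $T$ is large.

  Put
  $$\tau_j=4(k+1)TK^{j-k}.$$
  Call $E_j$ \emph{quick} if it lasts at most $\tau_j$ steps. It is
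  uniformly distributed among $K^{k-j}$ disjoint episodes, which
  together last at most $T$ steps. Hence
  \begin{equation}\label{slow}
    \Pr(E_j\text{ is not quick})\leq\frac1{4(k+1)}.
  \end{equation}
  Let $B_j$ be the event that $E_j$ is quick and that, at the
  checkpoint, no queue of $M$ has its length in the interval
  $I_j=(\varepsilon b_j,2\tau_j]$. We claim that
  \begin{equation}\label{gap}
    \Pr(B_j)\leq\frac1{4(k+1)}.
  \end{equation}

  Fix the choice of $E_0$, and fix all random bits except the word
  $x\in\{0,1\}^{b_j}$ added in part (a) of $E_j$. This fixes the
  configuration of $M$ at the beginning of $E_j$, and all commands
  after the checkpoint. For each $x$ for which $B_j$ occurs, we make a
  \emph{record} of the following data at the checkpoint:
  \begin{itemize}
  \item[(i)] the state, and the number of unanswered commands;
  \item[(ii)] the contents of each queue of length at most
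    $\varepsilon b_j$;
  \item[(iii)] for each other queue, the number of symbols removed
    from it since the beginning of $E_j$.
  \end{itemize}
  A queue in (iii) has length greater than $2\tau_j$, and at most
  $\tau_j$ symbols have been added to it during $E_j$. So its first
  $\lfloor\tau_j\rfloor+1$ symbols were present at the beginning of
  $E_j$, and the record tells us what they are. No other symbol of
  this queue is seen before $E_j$ ends. Thus the record determines the
  steps of $M$ from the checkpoint to the end of $E_j$. By (i) we also
  know which command each printed symbol answers. Consequently the
  record determines $x$.

  There are at most $2\gamma^{\varepsilon b_j}=2\cdot2^{b_j/(4k)}$
  words of length at most $\varepsilon b_j$. The number of records is
  therefore at most
  $$
  q(D+1)\big(2\cdot2^{b_j/(4k)}+\tau_j+1\big)^k
  \leq q(D+1)(\tau_j+3)^k\,2^{b_j/4}.
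  $$
  We have $b_j\geq D+C\log t$ and $\tau_j\leq4(k+1)t^2$. If $C$ is
  large enough, it follows that $D+1\leq2^{b_j/4}$ and
  $4(k+1)q(\tau_j+3)^k\leq2^{b_j/2}$. So there are at most
  $2^{b_j}/(4(k+1))$ records, which proves \eqref{gap}.

  By \eqref{slow} and \eqref{gap}, with probability at least $1/2$
  each of the $k+1$ intervals $I_0,\ldots,I_k$ contains the length of
  a queue at the checkpoint. There are only $k$ queues, so $I_i$ and
  $I_j$ intersect for some $i<j$. Then
  $$
  \varepsilon b_0K^j<2\tau_i\leq2\tau_{j-1}=8(k+1)TK^{j-1-k},
  $$
  that is, $T>\varepsilon b_0K^{k+1}/(8(k+1))$. Since $K\geq1$, we
  have $K\geq\frac12\big(t/(3(k+1)b_0)\big)^{1/k}$. Hence
  $T=\Omega\big(t\,(t/b_0)^{1/k}\big)$, and $b_0=O(D+\log t)$.
\end{proof}

\begin{corollary}
  Let $k\geq2$. The optimal time for the on-line simulation, by $k$
  queues, of machines with one stack is
  $$\Theta\big(t^{1+1/k}/(\log t)^{1/k}\big).$$
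  The same holds for machines with $k+1$ queues, and for any finite
  collection of stores that includes a stack, a tape, or $k+1$ queues.
\end{corollary}

\begin{proof}
  Combine Theorem~\ref{upper} with the case $D=0$ of
  Theorem~\ref{lower}, and note that a tape can be used as a stack.
\end{proof}

\begin{corollary}
  No machine whose stores are queues serves $t$ commands for a stack
  in time $O(t)$ with delay $o(t)$.
\end{corollary}

\begin{proof}
  If $D=o(t)$, then $t/(D+\log t)$ tends to infinity.
\end{proof}

Our simulation gains its logarithmic factor by imitating two counters.
Genuine counters would give no further gain, and neither would
randomness.

\begin{porism}
  Theorem~\ref{lower} remains true if $M$ also has a fixed number of
  counters and may toss a coin in each step, and if for every sequence
  of commands it meets the requirements with probability at least
  $2/3$.
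\end{porism}

\begin{proof}
  Intersect the events in \eqref{slow} and \eqref{gap} with the event
  that the run meets the requirements. In the proof of \eqref{gap},
  fix the sequence of coin tosses as well. Add to the record the
  number of steps since the beginning of $E_j$, and the change in each
  counter since then. The record again determines $x$. The number of
  records grows by a factor $(\tau_j+3)^{O(1)}$, which is absorbed by
  increasing $C$. The events in \eqref{slow} and \eqref{gap} have
  total probability at most $1/2<2/3$. So some run that meets the
  requirements avoids them all, and the proof ends as before.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HeSt66}
F.~C. Hennie and R.~E. Stearns.
\newblock Two-tape simulation of multitape Turing machines.
\newblock {\em J. ACM}, 13:533--546, 1966.

\bibitem{Hu93}
M.~H\"uhne.
\newblock On the power of several queues.
\newblock {\em Theoret. Comput. Sci.}, 113:75--91, 1993.

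\bibitem{LiLoVi92}
M.~Li, L.~Longpr\'e, and P.~Vit\'anyi.
\newblock The power of the queue.
\newblock {\em SIAM J. Comput.}, 21:697--712, 1992.

\bibitem{Mi61}
M.~L. Minsky.
\newblock Recursive unsolvability of Post's problem of ``tag'' and
  other topics in theory of Turing machines.
\newblock {\em Ann. of Math.}, 74:437--455, 1961.

\bibitem{PaDe06}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine.
\newblock Logarithmic lower bounds in the cell-probe model.
\newblock {\em SIAM J. Comput.}, 35:932--963, 2006.

\bibitem{PaSeSi81}
W.~J. Paul, J.~I. Seiferas, and J.~Simon.
\newblock An information-theoretic approach to time bounds for on-line
  computation.
\newblock {\em J. Comput. System Sci.}, 23:108--126, 1981.

\bibitem{PeRo06}
H.~Petersen and J.~M. Robson.
\newblock Efficient simulations by queue machines.
\newblock {\em SIAM J. Comput.}, 35:1059--1069, 2006.

\bibitem{Ro93}
B.~Rosenberg.
\newblock Simulating a stack by queues.
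\newblock In {\em Proceedings of the XIX Latin American Conference on
  Computer Science}, 1993.

\end{thebibliography}

\end{document}
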